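\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tr}[2]{\xrightarrow{\,#1\mid #2\,}}
\newcommand{\ini}[1]{{}\xrightarrow{\,#1\,}}

\title{On the size of the decomposition\\ of $k$-valued rational relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

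\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every $k$-valued real-time transducer with $n$ states
decomposes into $k$ unambiguous ones which have at most $n\,k^{2k}\,2^{kn}$
states altogether. The previous bound, due to Sakarovitch and de Souza, is
doubly exponential in $k$ and depends on the output alphabet and on the
lengths of the outputs. We also prove a lower bound, which shows that the
worst-case size of a decomposition is $2^{\Theta(kn)}$ for all $k\le 2^n$.
The construction is valid for outputs in an arbitrary group, and in that
setting the base $2^k$ is optimal. It gives a bound of the same order for
the morphic decomposition theorem.
\end{abstract}

\section{Introduction}\label{s.intro}

A transducer is $k$-valued if it gives at most $k$ outputs to each input
word. A sum of $k$ unambiguous transducers is clearly $k$-valued, and
Weber~\cite{W96} proved the converse: every $k$-valued transducer can be
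\emph{decomposed} into $k$ unambiguous ones, that is, it is equivalent to
their sum. This paper is concerned with the number of states that such a
decomposition requires.

Weber's construction has doubly exponential size. For a real-time transducer
with $n$ states, $h$ output letters and outputs of length at most $L$ on the
transitions, Sakarovitch and de Souza~\cite{SS08} (see also~\cite{SS10})
obtained
\begin{equation}\label{e.old}
  2^{O(hLk^4n^{k+4})}
\end{equation}
states. The theorem has since been extended to automata weighted in groups
that satisfy an additional hypothesis, by Filiot, Gentilini and
Raskin~\cite{FGR14}, and to streaming string transducers, by Filiot et
al.~\cite{FJ25}. To our knowledge, \eqref{e.old} has remained the best bound
for a decomposition into $k$ transducers. It is a single exponential only
when $k$ is fixed. Our main result is a single exponential in $n$ and $k$
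together, in which $h$ and $L$ do not appear.

\begin{theorem}\label{t.main}
Let $\Tc$ be a $k$-valued real-time transducer with $n$ states, whose
outputs are words or, more generally, lie in a submonoid of any group. Then
$\Tc$ decomposes into $k$ unambiguous transducers which have at most
\[
  n\,k^{2k}\,2^{kn}
\]
states altogether. For word outputs, they can be computed in time
$2^{O(kn+k\log k)}$ times a polynomial in the size of $\Tc$.
\end{theorem}

An exponential in $n$ is already needed to make a classical automaton
unambiguous~\cite{L98}. We show that the product $kn$ is needed in the
exponent, even if one only asks for an equivalent \emph{input-$k$-ambiguous}
transducer, that is, one with at most $k$ successful computations per input.

\begin{theorem}\label{t.low}
Let $n\ge3$ and $k\ge1$. Let either
\begin{itemize}
\item[\textup{(i)}] $M$ be the free monoid on one letter, and
  $r=\lceil k/2\rceil$; or
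\item[\textup{(ii)}] $M$ be the cyclic group of order $k$, and $r=k$.
\end{itemize}
There is a $k$-valued real-time transducer with $n$ states and outputs in $M$
such that every equivalent input-$k$-ambiguous real-time transducer with
outputs in $M$ has at least $(2^{r(n-2)}-1)/r$ states.
\end{theorem}

The worst-case size of the decomposition of a word transducer is therefore
$2^{\Theta(kn)}$ as $n\to\infty$, uniformly for $1\le k\le 2^n$. For
$k\le n/4$, this remains true with fixed alphabets and $h=L=1$
(Property~\ref{py.fixed}). When all groups are allowed, the worst-case size
is $2^{(1+o(1))kn}$ as soon as $\log k=o(n)$; for fixed $k$, the two bounds
are even within a factor $O(n)$ of each other.

The method also applies to the morphic decomposition theorem of~\cite{SS08},
which was obtained there with a bound of order~\eqref{e.old}.

\begin{theorem}\label{t.morph}
Let $\Sc$ be a real-time transducer with $n$ states and outputs in $B^*$, and
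let $\theta$ be a morphism from $B^*$ to a free monoid or to a group. If the
composition of $\Sc$ with $\theta$ is $k$-valued, then $\Sc$ decomposes into
$k$ transducers, with at most $n\,k^{2k}(2^k+1)^n$ states altogether, whose
compositions with $\theta$ are functions. The successful computations of
their sum are in label-preserving bijection with those of $\Sc$.
\end{theorem}

The proof of~\eqref{e.old} rests on a lemma of Weber: among $k+1$ successful
computations on one input, two have the same output and a lag smaller than
$Ln^{k+1}$. The construction of~\cite{SS08} then stores all the delays up to
that length. We use no bound on lags. We replace the outputs produced so far
by \emph{symbolic values} $\xi g$, where $\xi$ is an unknown and $g$ is an
element of the group. The delay between two values is remembered if they
share their unknown, and forgotten otherwise. A set of states carrying such
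values is \emph{safe} if no continuation of the input produces more than $k$
symbolic values from it. Any delay may be forgotten as long as safety is
preserved.

The heart of the proof is that few safe sets are enough to represent all the
others (Section~\ref{s.conf}). One fixed continuation shows that a safe set
is described by $k$ unknowns and a table of $kn$ bits. If this description is
not safe, some continuation yields $k+1$ symbolic values, two of which must
in fact be equal. Choosing these two eliminates an unknown, and this can
happen at most $k-1$ times. The table accounts for the factor $2^{kn}$ and
the choices for the factor $k^{2k}$. The $k$ unambiguous transducers are read
directly on the resulting automaton, with no second subset construction
(Section~\ref{s.dec}). Theorem~\ref{t.low} is proved in Section~\ref{s.low}.

Several ingredients come from earlier work. Combining a subset construction
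with the choice of one incoming transition is Sch\"utzenberger's method of
disambiguation, as presented in~\cite{S98}. Delays are treated as elements of
a group as in~\cite{SS08,FGR14}, after the Lead or Delay action
of~\cite{BCPS03}. Partially defined families of delays were used by
Sakarovitch and de Souza~\cite{SS08b} to decide $k$-valuedness, and our
symbolic values are a relative of these. The lower bound adapts the rank
method for unambiguous automata, which goes back to Schmidt~\cite{Sch78}
(see also~\cite{L98}).

Two gaps remain. For words, we do not determine the constant in front of $kn$
in the exponent; when $\log k=o(n)$, it lies between $1/2$ and $1$. And when
$k$ is superexponential in $n$, the term $k\log k$ dominates in the exponent
of our upper bound. We do not know whether $2^{O(kn)}$ states suffice in that
range.

\section{Preliminaries}\label{s.prel}

Throughout, $k\ge1$ and $[k]=\{1,\dots,k\}$. The empty word and the identity
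of a monoid are both written $1$. We fix a group $G$ and a submonoid $M$ of
$G$. The main case is that of a free monoid $B^*$ inside the free group
generated by $B$.

All transducers are \emph{real-time}. Such a transducer $\Tc=(Q,A,M,E,I,T)$
has a finite set $Q$ of states, a finite input alphabet $A$, a finite set $E$
of transitions $p\tr{a}{x}q$ with $a\in A$ and $x\in M$, a finite set $I$ of
\emph{initial arrows} $\ini{x}q$ with $x\in M$, and a set $T\subseteq Q$ of
final states. Distinct transitions, or arrows, may have the same ends and the
same label.

A \emph{successful computation} is an initial arrow followed by a path which
ends in $T$. Its input and its output are the products of the inputs and of
the outputs along it. We write $\Tc(u)$ for the set of outputs of the
successful computations with input $u$. Two transducers are
\emph{equivalent} if these sets agree for every $u$. The transducer is
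\emph{$k$-valued} if $\card\Tc(u)\le k$ for every $u$, and \emph{functional}
if it is $1$-valued. We call it \emph{unambiguous} if it is
input-$1$-ambiguous. It is \emph{trim} if every state lies on a successful
computation. The \emph{sum} of several transducers is their disjoint union.

For $q\in Q$ and $v\in A^*$, let $Y(q,v)$ be the set of outputs of the paths
with input $v$ which go from $q$ to a final state. We put
\[
  R(v)=\{q\in Q\mid Y(q,v)\ne\emptyset\},\qquad
  \Rc=\{R(v)\mid v\in A^*\}.
\]
For $a\in A$ and $R\subseteq Q$, let $a\cdot R$ be the set of origins of the
transitions with input $a$ which end in $R$. Then
\begin{equation}\label{e.R}
  R(1)=T\qquad\text{and}\qquad R(av)=a\cdot R(v).
\end{equation}

\section{Symbolic configurations}\label{s.conf}

In this section and the next, $\Tc=(Q,A,M,E,I,T)$ is a $k$-valued transducer
with $n$ states. We may suppose that it is trim and that $n\ge1$.

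\subsection{Safe configurations}

Let $\xi_1,\dots,\xi_k$ be symbols, called \emph{unknowns}. A \emph{symbolic
value} is a pair $(\xi_j,g)$ with $g\in G$, written $\xi_jg$; we write
$\xi_j$ for $\xi_j1$. The group $G$ acts on the set $\Omega$ of symbolic
values by $(\xi_jg)g'=\xi_j(gg')$.

A \emph{substitution} is a map $\sigma\colon\Omega\to\Omega$ such that
$\sigma(zg)=\sigma(z)g$ for all $z\in\Omega$ and $g\in G$. It is determined by
the images of the unknowns, which may be chosen freely. By cancellation in
$G$, \emph{a substitution never identifies two distinct values which have the
same unknown}.

\begin{definition}\label{d.safe}
A \emph{configuration over} $R\in\Rc$ is a finite set
$C\subseteq R\times\Omega$. Its set of values on a word $v$ is
\[
  \val(C,v)=\{zy\mid (q,z)\in C,\ y\in Y(q,v)\}.
\]
It is \emph{safe} if $\card\val(C,v)\le k$ for every $v$ such that $R(v)=R$.
\end{definition}

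The set $R$ is regarded as part of the configuration. Substitutions act on
configurations through the second component, and
\begin{equation}\label{e.sub}
  \val(\sigma(C),v)=\sigma(\val(C,v)).
\end{equation}

The \emph{initial configuration} over $R$ is
\[
  C_R=\{(q,\xi_1x)\mid q\in R\text{ and }\ini{x}q\text{ is in }I\}.
\]
If $C$ is a configuration over $R$, and if $a\in A$ and $R'\in\Rc$ satisfy
$a\cdot R'=R$, the corresponding \emph{successor} of $C$ is the configuration
over $R'$ given by
\[
  C[a,R']=\{(q,zx)\mid (p,z)\in C,\ q\in R'\text{ and }
  p\tr{a}{x}q\text{ is in }E\}.
\]
A state outside $R(v)$ contributes no value on $v$. Hence
\begin{equation}\label{e.val}
  \val(C_{R(v)},v)=\xi_1\Tc(v),\qquad
  \val(C[a,R(v)],v)=\val(C,av),
\end{equation}
the second identity holding for every $C$ over $R(av)$. Together
with~\eqref{e.R} and the hypothesis on $\Tc$, this gives:

\begin{property}\label{py.safe}
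The initial configurations are safe, and so are the successors of a safe
configuration.\qed
\end{property}

Let $C$ be a safe configuration over $R$. If $R(v)=R$, $q\in R$ and
$y\in Y(q,v)$, the map $(q,z)\mapsto zy$ sends the elements of $C$ at the
state $q$ injectively into $\val(C,v)$. There are thus at most $k$ such
elements; we say that $q$ is \emph{full} if there are exactly $k$. In that
case they produce by themselves the whole of $\val(C,v)$.

The \emph{reduction} $C^\flat$ of $C$ is $C$ itself if no state is full.
Otherwise it consists of the $k$ elements of $C$ at the first full state, for
a fixed ordering of $Q$. We have just shown:

\begin{property}\label{py.red}
If $C$ is safe over $R$, then $\val(C^\flat,v)=\val(C,v)$ whenever $R(v)=R$.
In particular $C^\flat$ is safe.\qed
\end{property}

\subsection{The elimination trees}\label{s.trees}

For each $R\in\Rc$, fix a shortest word $v_R$ such that $R(v_R)=R$; thus
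$v_T=1$. For each $q\in R$, fix an output $y_{R,q}\in Y(q,v_R)$.

\begin{definition}\label{d.tree}
Let $R\in\Rc$ and $S\subseteq R\times[k]$. An \emph{elimination tree} of
$(R,S)$ is a tree of configurations over $R$ obtained as follows.
\begin{itemize}
\item The root is $\{(q,\xi_j\,y_{R,q}^{-1})\mid(q,j)\in S\}$.
\item A safe node has no child.
\item A node $D$ which is not safe is \emph{expanded}. We choose a word $v$,
  the \emph{witness} of $D$, with $R(v)=R$ and $\card\val(D,v)>k$, and we
  choose $k+1$ distinct elements of $\val(D,v)$. For each pair $\xi_ig$,
  $\xi_jg'$ of chosen elements with $i<j$, the node $D$ has the child
  $\tau(D)$, where the substitution $\tau$ maps $\xi_j$ to $\xi_i\,g\,g'^{-1}$
  and fixes the other unknowns.
\end{itemize}
\end{definition}

An expanded node has no child if all the chosen elements have the same
unknown. We fix one elimination tree for each pair $(R,S)$.

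\begin{property}\label{py.tree}
An elimination tree has at most $k^{2k-2}$ leaves and at most $k^{2k-1}$
nodes.
\end{property}

\begin{proof}
A node has at most $\binom{k+1}{2}\le k^2$ children. If it has a child, then
at least two unknowns occur in it, and one fewer occurs in the child. The
depth of the tree is therefore at most $k-1$.
\end{proof}

\begin{example}
Consider the $2$-valued transducer used as an example in~\cite{SS08}. It has
two states $p$ and $q$, both final, the initial arrow $\ini{1}p$, and the
transitions $p\tr{a}{b}p$, $p\tr{a}{b^2}q$ and $q\tr{a}{1}p$. The only member
of $\Rc$ is $\{p,q\}$. For $S=\{(p,1),(q,2)\}$, the root
$\{(p,\xi_1),(q,\xi_2)\}$ has the three values $\xi_1b$, $\xi_1b^2$ and
$\xi_2$ on the witness $a$. Its child $\{(p,\xi_1),(q,\xi_1b)\}$ is safe. Its
other child $\{(p,\xi_1),(q,\xi_1b^2)\}$ has three values on $aa$, all with
the unknown $\xi_1$, and is an unsafe leaf.
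\end{example}

The next lemma is the main step of the proof. It says that the finitely many
safe leaves represent all the safe configurations.

\begin{lemma}\label{l.model}
Let $C$ be a safe configuration over $R$. There exist $S\subseteq R\times[k]$,
a safe leaf $D$ of the tree of $(R,S)$ and a substitution $\sigma$ which maps
$D$ bijectively onto $C$. Moreover $S$, $D$ and $C$ have the same number of
elements at each state.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_l$ be the distinct elements of $\val(C,v_R)$. As $C$ is safe,
$l\le k$. Let $\sigma$ map $\xi_j$ to $z_j$ for $j\le l$ and fix the other
unknowns, and put
\[
  S=\{(q,j)\in R\times[l]\mid (q,z_j\,y_{R,q}^{-1})\in C\}.
\]
For every $(q,z)\in C$ there is exactly one $j\le l$ such that
$z\,y_{R,q}=z_j$. Hence $\sigma$ maps the root of the tree of $(R,S)$
bijectively onto $C$, and $S$ and $C$ have the same number of elements at each
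state.

Suppose that $\sigma$ maps a node $D$ bijectively onto $C$, and that $D$ is
expanded with the witness $v$. By~\eqref{e.sub},
$\sigma(\val(D,v))=\val(C,v)$, and this set has at most $k$ elements. Two of
the $k+1$ chosen values thus have the same image under $\sigma$. Their
unknowns are different, so we may write them $\xi_ig$ and $\xi_jg'$ with
$i<j$. Let $\tau(D)$ be the child associated with this pair. We have
\[
  \sigma(\tau(\xi_j))=\sigma(\xi_ig)\,g'^{-1}
  =\sigma(\xi_jg')\,g'^{-1}=\sigma(\xi_j),
\]
so $\sigma\circ\tau=\sigma$. The bijection $D\to C$ is then the surjection
$\tau\colon D\to\tau(D)$ followed by $\sigma$. Therefore $\sigma$ maps
$\tau(D)$ bijectively onto $C$.

As the tree is finite, we reach in this way a node which is not expanded,
that is, a safe leaf.
\end{proof}

For every safe configuration $C$ we fix one pair $(D,\sigma)$ given by
Lemma~\ref{l.model} and call it the \emph{model} of $C$.

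\subsection{Computing the trees}\label{s.algo}

Safety involves infinitely many words, but the trees can be built without a
separate procedure for deciding it. There are at most $(2^k+1)^n$ pairs
$(R,S)$, so the trees have at most $K=k^{2k}(2^k+1)^n$ nodes in all.

\begin{proposition}\label{p.algo}
If $G$ is finitely generated and has a decidable word problem, then a family
of elimination trees can be computed. If $M=B^*$, this takes a time
polynomial in $K$ and in the size of $\Tc$.
\end{proposition}

\begin{proof}
We maintain for each $R\in\Rc$ a finite set $V_R$ of \emph{tests}, which are
words $v$ with $R(v)=R$. A configuration $C$ over $R$ \emph{fails} the test
$v\in V_R$ if $\card\val(C,v)>k$. At the start $V_R=\{v_R\}$ and each tree is
reduced to its root. We apply the following rules as long as possible, $D$
being a node over $R$ which has not yet been expanded.
\begin{itemize}
\item[(a)] If $D$ fails a test $v\in V_R$, expand $D$ with the witness $v$.
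\item[(b)] If a successor $D[a,R']$ fails a test $v\in V_{R'}$, add $av$ to
  $V_R$ and expand $D$ with the witness $av$.
\end{itemize}
In (b), $av$ is indeed a witness by~\eqref{e.R} and~\eqref{e.val}. Each step
expands a node, and the proof of Property~\ref{py.tree} applies to partially
built trees. The process therefore stops after at most $K$ steps.

We claim that the nodes which are then unexpanded are safe. The proof of
Lemma~\ref{l.model} uses the inequality $\card\val(C,v)\le k$ only when $v$ is
$v_R$ or a witness, and all these words belong to $V_R$. It thus shows that a
configuration which fails no test is the image of an unexpanded node under a
substitution.

We now prove, by induction on the length of $w$, that $\card\val(D,w)\le k$
for every unexpanded node $D$ over $R(w)$. For $w=1$, this holds because
$1\in V_T$ and (a) does not apply. Let $w=av$. As (b) does not apply,
$D[a,R(v)]$ fails no test, so it equals $\sigma(D')$ for some unexpanded node
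$D'$ over $R(v)$. By~\eqref{e.sub} and~\eqref{e.val},
$\val(D,av)=\sigma(\val(D',v))$, which has at most $k$ elements by induction.
The claim follows, and the trees obtained are elimination trees.

Suppose that $M=B^*$ and that the outputs of the transitions have length at
most $L$. The set $\Rc$ and the words $v_R$, which are shorter than $2^n$, are
found by a breadth-first search using~\eqref{e.R}. There are at most $K+2^n$
tests, each of length at most $K+2^n$. As $\Tc$ is trim and $k$-valued, every
set $Y(q,v)$ has at most $k$ elements. For a test $v$, these sets are computed
by reading $v$ from right to left, and their elements have length at most
$\mu=L(K+2^n)$. Finally, the elements of the free group which occur in a root
have length at most $\mu$. If those of a node have length at most $\lambda$,
those of its children have length at most $3\lambda+2\mu$. All the lengths in
the trees are thus at most $3^k\mu$, and every step takes polynomial time.
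\end{proof}

Once the trees are known, the model of a safe configuration is computed by
following one branch, as in the proof of Lemma~\ref{l.model}.

\section{Decomposing with symbolic values}\label{s.dec}

We build a transducer $\Uc$ which follows the successive configurations of
$\Tc$ and replaces each of them by the model of its reduction. Erasing parts
of $\Uc$ gives an input-$k$-ambiguous transducer $\Vc$, and the decomposition
is obtained by sharing out the final states of $\Vc$.

\subsection{From the models to $k$ unambiguous transducers}

A \emph{situation} is a pair $(R,D)$ such that $D$ is the first component of
the model of $C^\flat$, for some safe configuration $C$ over $R$. In
particular $D$ is safe. By Properties~\ref{py.safe} and~\ref{py.red}, all the
models mentioned in the next definition exist.

\begin{definition}\label{d.U}
The states of $\Uc$ are the tuples $(R,D,q,z)$, where $(R,D)$ is a situation
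and $(q,z)\in D$.
\begin{itemize}
\item Let $R\in\Rc$, and let $(D,\sigma)$ be the model of $C_R^\flat$. For
  every $(q,z)\in D$ and every arrow $\ini{x}q$ of $\Tc$ such that
  $\sigma(z)=\xi_1x$, there is an initial arrow $\ini{x}(R,D,q,z)$.
\item Let $(R,D)$ be a situation, let $a\in A$ and $R'\in\Rc$ satisfy
  $a\cdot R'=R$, and let $(D',\sigma)$ be the model of $D[a,R']^\flat$. For
  all $(p,z)\in D$ and $(q,z')\in D'$, and every transition $p\tr{a}{x}q$ of
  $\Tc$ such that $\sigma(z')=zx$, there is a transition
  \[
    (R,D,p,z)\tr{a}{x}(R',D',q,z').
  \]
\item The final states are those for which $R=T$.
\end{itemize}
\end{definition}

The labels of $\Uc$ are labels of $\Tc$. Its outputs thus lie in $M$: the
group $G$ only serves to name the states.

If $(T,D)$ is a situation, then $\val(D,1)$ is the set of the values which
occur in $D$, and it has at most $k$ elements. We number them with distinct
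integers from $\{0,\dots,k-1\}$. The \emph{colour} of the final state
$(T,D,q,z)$ is the number of $z$.

The subtransducer $\Vc$ of $\Uc$ is defined by three selections.
\begin{itemize}
\item In the first item of Definition~\ref{d.U}, for each $R$ and each
  $(q,z)\in D$, we keep exactly one of the arrows.
\item In the second item, for each $(R,D,a,R')$ and each $(q,z')\in D'$, we
  keep exactly one of the transitions.
\item For each situation $(T,D)$ and each $z\in\val(D,1)$, exactly one of the
  states $(T,D,q,z)$ remains final.
\end{itemize}
There is always an arrow, or a transition, to keep, because
$\sigma(D)\subseteq C_R$ in the first case and $\sigma(D')\subseteq D[a,R']$
in the second. For $0\le i<k$, let $\Zc^{(i)}$ be the copy of $\Vc$ in which
only the final states of colour $i$ are final.

Fix an input $u=a_1\cdots a_\ell$. For $0\le t\le\ell$, put
$w_t=a_{t+1}\cdots a_\ell$ and $R_t=R(w_t)$. Let $(D_0,\sigma_0)$ be the model
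of $C_{R_0}^\flat$ and, for $t\ge1$, let $(D_t,\sigma_t)$ be the model of
$D_{t-1}[a_t,R_t]^\flat$. The substitution
\[
  \pi_t=\sigma_0\circ\sigma_1\circ\dots\circ\sigma_t
\]
restores all that has been forgotten during the first $t$ steps.

\begin{property}\label{py.out}
Every successful computation of $\Uc$ with input $u$ goes through the
situations $(R_0,D_0),\dots,(R_\ell,D_\ell)$. If it ends in $(T,D_\ell,q,z)$,
its output is the element $x$ such that $\pi_\ell(z)=\xi_1x$.
\end{property}

\begin{proof}
The first component of the last state is $T=R_\ell$. By~\eqref{e.R} and a
descending induction, the first components are $R_0,\dots,R_\ell$. By
Definition~\ref{d.U} and an ascending induction, the second components are
$D_0,\dots,D_\ell$.

Let $z_0,\dots,z_\ell$ be the last components of the states, let $x_0$ be the
output of the initial arrow and $x_t$ that of the $t$-th transition. Then
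$\pi_0(z_0)=\xi_1x_0$ and, for $t\ge1$,
\[
  \pi_t(z_t)=\pi_{t-1}(\sigma_t(z_t))=\pi_{t-1}(z_{t-1}x_t)
  =\pi_{t-1}(z_{t-1})\,x_t .
\]
Hence $\pi_\ell(z_\ell)=\xi_1x_0x_1\cdots x_\ell$.
\end{proof}

\begin{property}\label{py.all}
$\pi_\ell(\val(D_\ell,1))=\xi_1\Tc(u)$.
\end{property}

\begin{proof}
By~\eqref{e.sub}, Property~\ref{py.red} and~\eqref{e.val}, we have
$\sigma_0(\val(D_0,w_0))=\val(C_{R_0},u)=\xi_1\Tc(u)$. For the same reasons,
when $t\ge1$,
\[
  \sigma_t(\val(D_t,w_t))=\val(D_{t-1}[a_t,R_t],w_t)=\val(D_{t-1},w_{t-1}).
\]
The result follows by composing these equalities.
\end{proof}

\begin{proposition}\label{p.dec}
The transducers $\Zc^{(0)},\dots,\Zc^{(k-1)}$ are unambiguous and their sum is
equivalent to $\Tc$.
\end{proposition}

\begin{proof}
Fix $u$ as above. In $\Vc$, each state with situation $(R_0,D_0)$ has exactly
one initial arrow. For $t\ge1$, each state with situation $(R_t,D_t)$ is the
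end of exactly one transition with input $a_t$ whose origin has situation
$(R_{t-1},D_{t-1})$. Going backwards, and using Property~\ref{py.out}, we see
that the successful computations of $\Vc$ on $u$ are in bijection with its
final states of situation $(T,D_\ell)$, hence with the elements of
$\val(D_\ell,1)$.

These elements have different colours, so each $\Zc^{(i)}$ has at most one
successful computation on $u$. By Properties~\ref{py.out} and~\ref{py.all},
the set of the outputs of these computations is $\Tc(u)$.
\end{proof}

\subsection{The size of the decomposition}

\begin{property}\label{py.size}
The transducer $\Uc$ has at most $n\,k^{2k-1}\,2^{kn}$ states.
\end{property}

\begin{proof}
Let $(R,D)$ be a situation. By Lemma~\ref{l.model}, $D$ is a leaf of the tree
of a pair $(R,S)$, and both $S$ and $D$ have at each state as many elements as
some reduction $C^\flat$. There are two cases.

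If no state is full in $C$, then for each $q\in R$ the set
$\{j\mid(q,j)\in S\}$ is one of the $2^k-1$ proper subsets of $[k]$. With the
further possibility $q\notin R$, this makes $2^k$ choices for each state. There
are thus at most $2^{kn}$ such pairs $(R,S)$, and $D$ has at most $(k-1)n$
elements.

Otherwise $S=\{q\}\times[k]$ for some $q\in R$. There are at most $n2^{n-1}$
such pairs, and $D$ has $k$ elements.

By Property~\ref{py.tree}, the number of states is at most
\[
  k^{2k-2}\bigl((k-1)\,n\,2^{kn}+k\,n\,2^{n-1}\bigr)\le n\,k^{2k-1}\,2^{kn},
\]
since $k\,2^{n-1}\le 2^{k+n-2}\le 2^{kn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The decomposition is given by Proposition~\ref{p.dec}, and its size by
Property~\ref{py.size}. For word outputs, the trees are computed by
Proposition~\ref{p.algo}. It is enough to build the situations which can be
reached from the initial ones. This requires one model for each $R\in\Rc$ and
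one for each tuple $(R,D,a,R')$. The total time is polynomial in
$K=2^{O(kn+k\log k)}$ and in the size of $\Tc$.
\end{proof}

\subsection{The morphic decomposition}

For Theorem~\ref{t.morph} no computation may be lost, since two outputs with
the same image under $\theta$ need not be equal. We therefore omit both the
reductions and the selections.

\begin{proof}[Proof of Theorem~\ref{t.morph}]
We may suppose that $\Sc$ is trim. Let $\Tc$ be the $k$-valued transducer
obtained by applying $\theta$ to the outputs of $\Sc$, distinct transitions
and arrows being kept distinct. Define the situations, the transducer $\Uc$
and the colours as above, with $C$ in the place of $C^\flat$ everywhere.
Property~\ref{py.out} holds with the same proof. There are at most $(2^k+1)^n$
pairs $(R,S)$ and a node has at most $kn$ elements, so $\Uc$ has at most
$n\,k^{2k-1}(2^k+1)^n$ states.

Every transition or arrow of $\Uc$ comes from one of $\Tc$, and this
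projection maps successful computations to successful computations. We show
that a successful computation of $\Tc$, with input $u$ and states
$q_0,\dots,q_\ell$, has exactly one successful preimage. Note that
$q_t\in R_t$ for every $t$, and that the situations of a preimage are imposed
by Property~\ref{py.out}. If the initial arrow has output $x_0$, then
$(q_0,\xi_1x_0)$ belongs to $C_{R_0}$, and is the image under $\sigma_0$ of a
unique $(q_0,z_0)\in D_0$. Suppose that $(q_{t-1},z_{t-1})\in D_{t-1}$ has been
determined and that the $t$-th transition has output $x_t$. Then
$(q_t,z_{t-1}x_t)$ belongs to $D_{t-1}[a_t,R_t]$, and is the image under
$\sigma_t$ of a unique $(q_t,z_t)\in D_t$. This determines the preimage, which
is successful because $R_\ell=T$.

Let $\Wc^{(i)}$ be the copy of $\Uc$ whose final states are those of colour
$i$. It is functional by Property~\ref{py.out}. Now give each transition and
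arrow of $\Wc^{(i)}$ the output of the transition or arrow of $\Sc$ from which
it comes. The $k$ transducers thus obtained share out the successful
computations of $\Sc$, and their compositions with $\theta$ are the functions
realised by the $\Wc^{(i)}$.
\end{proof}

\section{A lower bound for the decomposition}\label{s.low}

If an input has exactly $k$ outputs, an input-$k$-ambiguous transducer must
produce each of them exactly once. We shall arrange that $k-1$ outputs are
always present, and that the presence of the last one tells whether two
subsets of a set of size $r(n-2)$ intersect.

\subsection{A family of $k$-valued transducers}

Let $M$ and $r$ be as in either case of Theorem~\ref{t.low}, let $b$ generate
$M$, and let $m\ge1$. The transducer $\Lc_m$ has $m+2$ states: $s$, $f$ and
the elements of $\mathbb{Z}/m\mathbb{Z}$. Its only initial arrow is
$\ini{1}s$ and its only final state is $f$. The input letters are $a_j$ and
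$a'_j$ for $0\le j<r$, the letters $c_j$ for $0\le j<k$, and $d$. The
transitions are
\[
  s\tr{a_j}{b^j}0,\qquad 0\tr{a'_j}{b^j}f,\qquad s\tr{c_j}{b^j}f,\qquad
  i\tr{d}{1}i+1\quad(i\in\mathbb{Z}/m\mathbb{Z}),
\]
together with loops of output $1$: on $s$ and $f$ for every letter, and on the
other states for every letter except $d$.

Every output belongs to $\{1,b,\dots,b^{k-1}\}$; in case (i), this is because
$2r-2\le k-1$. Hence $\Lc_m$ is $k$-valued.

Let $P=\{0,\dots,m-1\}\times\{0,\dots,r-1\}$. For $X,X'\subseteq P$, put
\[
  u_X=\prod_{i=0}^{m-1}\Bigl(\Bigl(\prod_{j\,:\,(i,j)\in X}a_j\Bigr)d\Bigr),
  \qquad
  w_{X'}=\Bigl(\prod_{j\ne r-1}c_j\Bigr)
  \prod_{i=0}^{m-1}\Bigl(\Bigl(\prod_{j\,:\,(i,j)\in X'}a'_{r-1-j}\Bigr)d\Bigr),
\]
all products being taken by increasing index. We call the factor of index $i$
in either word its \emph{block} $i$.

\begin{property}\label{py.L}
The set $\Lc_m(u_Xw_{X'})$ contains the $k-1$ elements $b^j$ with $0\le j<k$
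and $j\ne r-1$. It contains $b^{r-1}$ if, and only if, $X\cap X'\ne\emptyset$.
\end{property}

\begin{proof}
The computations which go directly from $s$ to $f$ give exactly the first
$k-1$ outputs. Any other successful computation leaves $s$ on a letter $a_j$
in a block $i$ of $u_X$, with $(i,j)\in X$. It enters $f$ on a letter
$a'_{r-1-j'}$ in a block $i'$ of $w_{X'}$, with $(i',j')\in X'$. In between, it
goes from the state $0$ to itself while reading $m-i+i'$ letters $d$, which is
possible exactly when $i=i'$. Its output is $b^{r-1+j-j'}$. As $|j-j'|<k$, this
equals $b^{r-1}$ exactly when $j=j'$.
\end{proof}

\subsection{The rank argument}

\begin{proof}[Proof of Theorem~\ref{t.low}]
Take $m=n-2$, and let $\Zc$ be an input-$k$-ambiguous transducer with $N$
states which is equivalent to $\Lc_m$. For $X,X'\subseteq P$, let $H(X,X')$ be
the number of successful computations of $\Zc$ with input $u_Xw_{X'}$ and
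output $b^{r-1}$. By Property~\ref{py.L}, at least $k-1$ successful
computations on this input have another output. Hence $H(X,X')$ is $1$ if
$X\cap X'\ne\emptyset$, and $0$ otherwise.

Let $J$ be the matrix with all entries equal to $1$. Then $J-H$ is the $mr$-th
Kronecker power of the invertible matrix
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The rank of $H$
over $\mathbb{Q}$ is therefore at least $2^{mr}-1$.

On the other hand, cut after the prefix $u_X$ a computation counted by
$H(X,X')$. In both cases (i) and (ii), the outputs of the two parts are $b^j$
and $b^{r-1-j}$ for a unique $j$ with $0\le j<r$. Thus
\[
  H(X,X')=\sum_{q}\sum_{j=0}^{r-1}\alpha_{q,j}(X)\,\beta_{q,j}(X'),
\]
where $q$ ranges over the states of $\Zc$. Here $\alpha_{q,j}(X)$ counts the
paths from an initial arrow to $q$ with input $u_X$ and output $b^j$, the
output of the arrow included, and $\beta_{q,j}(X')$ counts the paths from $q$
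to a final state with input $w_{X'}$ and output $b^{r-1-j}$. So $H$ has rank
at most $Nr$, and $Nr\ge2^{mr}-1$.
\end{proof}

The input alphabet of $\Lc_m$ and the lengths of its outputs grow with $k$.
Both can be traded for $O(k)$ additional states.

\begin{property}\label{py.fixed}
Let $m,k\ge1$ and $r=\lceil k/2\rceil$. There is a $k$-valued transducer with
at most $m+2k+3$ states, six input letters, one output letter and outputs of
length at most $1$, such that every equivalent input-$k$-ambiguous transducer
has at least $(2^{mr}-1)/r$ states.
\end{property}

\begin{proof}
We modify $\Lc_m$, in case (i), so that it reads the alphabet
$\{a,a',c,d,e,\#\}$. The transitions $s\tr{a_j}{b^j}0$ are replaced by a chain
of $r$ new states $p_0,\dots,p_{r-1}$, with the transitions
\[
  s\tr{a}{1}p_0,\qquad p_j\tr{e}{b}p_{j+1}\quad(j<r-1),\qquad
  p_j\tr{\#}{1}0\quad(j<r).
\]
In the same way, the transitions on the letters $a'_j$ are replaced by a chain
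of $r$ states from $0$ to $f$, and those on the letters $c_j$ by a chain of $k$
states from $s$ to $f$. The old states keep their transitions on $d$ and have
loops of output $1$ on the five other letters.

There are $m+2+2r+k\le m+2k+3$ states. On any input, all the outputs still lie
in $\{1,b,\dots,b^{k-1}\}$, so the transducer is $k$-valued. If $a_j$, $a'_j$
and $c_j$ are coded by $ae^j\#$, $a'e^j\#$ and $ce^j\#$, then the code of a
word has the same outputs as that word has in $\Lc_m$. The proof of
Theorem~\ref{t.low} applies to the codes of $u_X$ and $w_{X'}$.
\end{proof}

For $k\le n/4$ and $n\ge8$, we may take $m=n-2k-3\ge n/2-3$. The size
$2^{\Theta(kn)}$ is thus reached by transducers with fixed alphabets and
$h=L=1$.

\end{document}
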